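\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cyclic Group Facets Inject by Taking a Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of K\"oppe--Zhou's injective approximation theorem
  [\emph{All cyclic group facets inject}, arXiv:1807.09758] and of their
  theorem that each facet of a cyclic group problem extends to a two-slope
  facet of Gomory--Johnson's infinite group problem.  The extension is the
  pointwise median of three functions: the two-slope fill-in, its reflection,
  and a sawtooth with values between $1/3$ and $2/3$.  The proof of its
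  subadditivity takes a few lines and replaces the case analysis that makes
  up most of the original argument.  The construction works on every
  refinement of the given grid.  It also applies to $k$ rows, which answers a
  question of K\"oppe and Zhou.
\end{abstract}
\maketitle

\section{Introduction}

The group relaxations of integer programs go back to Gomory~\cite{gom}.  Given
a subgroup $G$ of $\R^k/\Z^k$, a set $P\subseteq G$ and an element
$f\in G\setminus\{0\}$, one studies the convex hull $R_f(P)$ of the finitely
supported solutions $y\colon P\to\Z_+$ of
\[
  \sum_{u\in P} y(u)\,u=f .
\]
For finite $G$ this is a \emph{finite group problem}, and $R_f(G)$ is its
\emph{master problem}.  The choice $P=G=\R^k/\Z^k$ gives the \emph{infinite
group problem} of Gomory and Johnson \cite{gj1,gj2}.  We identify functions on
$\R^k/\Z^k$ and its subgroups with $\Z^k$-periodic functions.

\subsection{Valid functions}

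A function $\pi\colon P\to\R_+$ is \emph{valid} if $\sum_u\pi(u)y(u)\ge1$
holds on $R_f(P)$.  It is \emph{minimal} if, in addition, no other valid
function lies below it.  If $P=G$ is finite or equal to $\R^k/\Z^k$, then by
\cite{gom,gj1} the minimal functions are exactly the solutions of
\begin{equation}\label{eq:minimal}
  \begin{aligned}
    &\pi\ge0,\quad \pi(0)=0,\\
    &\pi(x)+\pi(f-x)=1 &&\text{(symmetry)},\\
    &\pi(x+y)\le\pi(x)+\pi(y) &&\text{(subadditivity)},
  \end{aligned}
\end{equation}
where $x,y$ range over $G$.  In particular $\pi\le\pi(f)=1$.  The extreme
points of this convex set are the \emph{extreme functions}.  By a \emph{facet}
of a finite problem we mean a valid function whose inequality is
facet-defining; for a finite master problem the facets are the extreme
functions~\cite{gom}.  For the infinite problem, the following criterion is
all we need to know about either notion.

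\begin{theorem}[Two Slope Theorem \cite{gj2,tspace}]\label{thm:two-slope}
  A minimal function for $R_f(\R/\Z)$ that is continuous and piecewise linear
  with two slopes is extreme and is a facet.
\end{theorem}

\subsection{Injections of valid functions by extensions}

Finite master problems owe their name to the following result.

\begin{theorem}[{Gomory \cite[Theorem 13]{gom}}]\label{thm:gomory}
  If $G$ is finite and $P\subseteq G$, then each facet of $R_f(P)$ is the
  restriction to $P$ of a facet of $R_f(G)$.
\end{theorem}

K\"oppe and Zhou showed that the one-row infinite problem plays this role for
all cyclic groups at once.

\begin{theorem}[{Infinite master theorem \cite[Theorem 1.3]{kz}}]
  \label{thm:master}
  Let $G\subset\Q/\Z$ be a finite group, $P\subseteq G$ and
  $f\in G\setminus\{0\}$.  Each facet of $R_f(P)$ is the restriction of a
  facet of $R_f(\R/\Z)$ that is continuous and piecewise linear, with two
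  slopes and rational breakpoints.
\end{theorem}

Earlier constructions do not give this.  Linear interpolation can destroy
extremality \cite{drlm}.  The \emph{two-slope fill-in} \cite{gj1,johnson} is a
subadditive extension, but it need not be symmetric.  Basu, Hildebrand and
Molinaro \cite{bhm} symmetrized the fill-in to show that, for rational $f$,
every continuous minimal function is a uniform limit of extreme functions, and
Lebair and Basu \cite{lb} did the same for $k$ rows.  Both proofs first
perturb the function to create slack in the subadditivity inequalities, which
changes the values that an extension has to keep.  K\"oppe and Zhou avoided
the perturbation and derived Theorem~\ref{thm:master} from the next statement.

\begin{theorem}[{Injective approximation theorem \cite[Theorem 1.8]{kz}}]
  \label{thm:approx}
  Suppose that $\pi$ is a continuous piecewise linear minimal function for
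  $R_f(\R/\Z)$ whose breakpoints lie in $\frac1q\Z$ and whose values at the
  breakpoints are rational.  Then there are positive integers $r,D$ and a
  threshold $m_\pi(\varepsilon)=O(\varepsilon^{-1})$ with the following
  property.  Whenever $\varepsilon>0$ and $m\ge m_\pi(\varepsilon)$ is a
  multiple of $r$, there is a function $\phi$ that
  \begin{enumerate}[\rm(i)]
  \item is continuous and piecewise linear, with two slopes and with
    breakpoints in $\frac1{Dmq}\Z$,
  \item is extreme for $R_f(\R/\Z)$,
  \item satisfies $\|\phi-\pi\|_\infty\le\varepsilon$,
  \item agrees with $\pi$ on $\frac1{mq}\Z$.
  \end{enumerate}
\end{theorem}

The difficulty in their proof is subadditivity \cite[Lemma 4.4]{kz}.  Using
two nested triangulations of the unit square, they reduce it to four types of
triangles, each with several subcases.  Their grid has to contain the points
where $\pi$ crosses the level $\frac12$, and it has to be fine relative to the
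least positive subadditivity slack on a coarser grid.  We know of no other
proof.

\subsection{Technique: Symmetrization by a median}

We prove both theorems with the function
\[
  \phi(x)=\med\bigl(\theta(x),\ 1-\theta(f-x),\ \sigma(x)\bigr),
\]
where $\med$ is the middle one of three numbers, $\theta$ is the fill-in, and
$\sigma$ is a sawtooth about the level $\frac12$ that is periodic with respect
to the grid.  Each of the three functions increases by at most $\theta(x)$
when its argument is shifted by $x$, and hence so does their median.  This
settles every subadditivity inequality that involves a small value of $\phi$,
and the others hold because $\frac13+\frac13+\frac13=1$.

We need no triangulation, no estimate of slack, and no information on where
$\pi$ is additive, vanishes, or equals $\frac12$.  As a result,
Theorem~\ref{thm:approx} comes out with
\[
  r=1\qquad\text{and}\qquad m_\pi(\varepsilon)=1/\varepsilon .
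\]
The only results we import are the classical facts around \eqref{eq:minimal}
and Theorems \ref{thm:two-slope} and~\ref{thm:gomory}, all of which are also
used in~\cite{kz}.

The ingredients have precedents.  Combining the fill-in with its reflection is
the idea of \cite{bhm}.  The function of \cite{kz} is the fill-in where
$\pi<\frac12$ and the reflection where $\pi>\frac12$, so ours modifies it only
at intermediate heights.  The auxiliary functions $\pi_\delta$ of
\cite{bhm,lb} can be read as medians with the constant $\frac12$ in place
of~$\sigma$.  To our recollection, the symmetrization in \cite[Section 5]{lb}
already joins the fill-in to its reflection along a small oscillation about
$\frac12$, and we claim no priority for that device.  Our contribution is the
argument of Section~\ref{s:prelim}, which shows that the median is subadditive
without any preparation of~$\pi$.

The construction also gives the density theorem of \cite{bhm} and
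\cite[Corollary 1.9]{kz} in a single statement.

\begin{corollary}\label{cor:limit}
  Let $f$ be rational.  Each continuous minimal function $\pi$ for
  $R_f(\R/\Z)$ is the uniform limit of continuous piecewise linear two-slope
  extreme functions $\phi_i$ such that, for every $x\in\Q$, we have
  $\phi_i(x)=\pi(x)$ for all large $i$.  If $\pi(\Q)\subseteq\Q$, the $\phi_i$
  have rational breakpoints.
\end{corollary}

Finally, the argument does not depend on the dimension, and so it answers
\cite[Open question 1.4]{kz}.

\begin{theorem}\label{thm:k-rows}
  Let $G\subset\Q^k/\Z^k$ be a finite group, $P\subseteq G$ and
  $f\in G\setminus\{0\}$.  Each minimal function for $R_f(G)$, and hence each
  facet of $R_f(P)$, is the restriction of a continuous piecewise linear facet
  of $R_f(\R^k/\Z^k)$ with $k+1$ slopes.
\end{theorem}

\subsection{Structure of the paper}

Sections \ref{s:prelim}--\ref{s:proof} contain the proof of
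Theorem~\ref{thm:approx}, and Section~\ref{s:example} illustrates it.
Theorem~\ref{thm:master} and Corollary~\ref{cor:limit} are deduced in
Section~\ref{s:corollaries}.  Theorem~\ref{thm:k-rows} is proved in
Appendix~\ref{s:k-rows}, on which nothing else depends.

\section{Preliminaries on medians}\label{s:prelim}

The median of three numbers is nondecreasing in each of them, commutes with
adding a constant and with $t\mapsto1-t$, and is at least the minimum of any
two of them.  For a function $\theta$ we write
$\theta^*(x)=1-\theta(f-x)$.

\begin{lemma}\label{lem:median}
  Let $\theta\colon G\to\R_+$ be subadditive with $\theta(0)=0$ and
  $\theta(f)=1$.  Let $\sigma\colon G\to[\frac13,\frac23]$ satisfy
  $\sigma^*=\sigma$ and $\sigma(x+y)\le\theta(x)+\sigma(y)$ for all $x,y$.
  Then $\phi=\med(\theta,\theta^*,\sigma)$ satisfies \eqref{eq:minimal}.
\end{lemma}

\begin{proof}
  We have $\phi^*=\med(\theta^*,\theta,\sigma)=\phi$, which is symmetry.  Also
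  $\phi(0)=0$ because $\theta(0)=\theta^*(0)=0$, and
  \begin{equation}\label{eq:lower}
    \phi\ge\min\{\theta,\sigma\}\ge\min\{\theta,\tfrac13\}\ge0 .
  \end{equation}
  Each $\psi\in\{\theta,\theta^*,\sigma\}$ satisfies
  $\psi(x+y)\le\theta(x)+\psi(y)$; for $\psi=\theta^*$ this is the inequality
  $\theta(f-y)\le\theta(x)+\theta(f-x-y)$.  Taking medians gives
  $\phi(x+y)\le\theta(x)+\phi(y)$.  By symmetry, this says that
  \begin{equation}\label{eq:triple}
    \theta(x)+\phi(y)+\phi(z)\ge1\qquad\text{whenever } x+y+z=f .
  \end{equation}
  In the same way, subadditivity of $\phi$ says that
  $\phi(x)+\phi(y)+\phi(z)\ge1$ whenever $x+y+z=f$.  This is clear if all
  three terms are at least $\frac13$.  If, say, $\phi(x)<\frac13$, then
  $\phi(x)\ge\theta(x)$ by \eqref{eq:lower}, and \eqref{eq:triple} applies.
\end{proof}

We apply this to the fill-in.  Outside the appendix, only $k=1$ is needed.
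Let $\Lambda\supseteq\Z^k$ be a lattice in $\R^k$ that contains $f$, and let
$\pi$ be minimal for $R_f(\Lambda/\Z^k)$.  Let $g$ be a maximum of finitely
many linear forms, with $g(t)>0$ for $t\ne0$ and $g\ge\pi$ on $\Lambda$.  The
\emph{fill-in} \cite{gj1,johnson} is
\begin{equation}\label{eq:fill-in}
  \theta(x)=\min_{u\in\Lambda}\bigl(\pi(u)+g(x-u)\bigr).
\end{equation}
By the symmetry of $\pi$, its reflection is
\begin{equation}\label{eq:reflection}
  \theta^*(x)=\max_{u\in\Lambda}\bigl(\pi(u)-g(u-x)\bigr).
\end{equation}
As $\pi$ is bounded and $g(t)\to\infty$ for $\|t\|\to\infty$, only finitely
many $u$ matter in these formulas while $x$ stays in a bounded set.

\begin{lemma}\label{lem:extension}
  Let $\sigma\colon\R^k\to[\frac13,\frac23]$ be $\Lambda$-periodic and satisfy
  \begin{equation}\label{eq:sigma}
    \sigma(x)+\sigma(-x)=1,\qquad \sigma(x+t)\le g(t)+\sigma(x)
    \qquad\text{for all }x,t .
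  \end{equation}
  Then $\phi=\med(\theta,\theta^*,\sigma)$ is minimal for $R_f(\R^k/\Z^k)$ and
  agrees with $\pi$ on $\Lambda$.
\end{lemma}

\begin{proof}
  The function $\theta$ is nonnegative and $\Z^k$-periodic.  If $u$ and $v$
  attain the minimum in \eqref{eq:fill-in} for $x$ and $y$, respectively, then
  \begin{align*}
    \theta(x+y)&\le\pi(u+v)+g(x-u+y-v)\le\theta(x)+\theta(y),\\
    \sigma(x+y)&=\sigma(x-u+y)\le g(x-u)+\sigma(y)\le\theta(x)+\sigma(y).
  \end{align*}
  For $x,u\in\Lambda$ we have $\pi(x)\le\pi(u)+\pi(x-u)\le\pi(u)+g(x-u)$, with
  equality for $u=x$.  So on $\Lambda$ we get $\theta=\pi$, hence
  $\theta^*=\pi$, hence $\phi=\pi$.  In particular $\theta(0)=0$ and
  $\theta(f)=1$.  Finally, $\sigma^*=\sigma$ because $f$ is a period of
  $\sigma$.  Now apply Lemma~\ref{lem:median} with $G=\R^k/\Z^k$.
\end{proof}

\section{Construction of the extension}\label{s:construction}

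Let $\Lambda=\frac1p\Z$ contain $f$, and let $\pi$ be any minimal function for
$R_f(\Lambda/\Z)$.  Put
\[
  s^+=p\,\pi(\tfrac1p),\qquad s^-=-p\,\pi(-\tfrac1p),\qquad
  g(t)=\max\{s^+t,\,s^-t\}.
\]
Subadditivity gives $\pi(\pm\frac jp)\le j\,\pi(\pm\frac1p)$ for integers
$j\ge0$.  Thus $\pi\le g$ on $\Lambda$, and neither $s^+$ nor $s^-$ is zero,
since $\pi$ is periodic and not identically zero.  Together with $\pi\le1$,
this gives $-p\le s^-<0<s^+\le p$.

Let $h=\frac1{4p}$, and define the sawtooth $\sigma$ of period $2h$ by
\[
  \sigma(\pm x)=\tfrac12\pm\min\{s^+x,\ s^-(x-h)\}
  \qquad\text{for } 0\le x\le h .
\]
It is continuous and equals $\frac12$ on $h\Z$.  Each of its linear pieces has
slope $s^+$ or $s^-$ and passes through a point $(jh,\frac12)$ with $j\in\Z$.
With $\theta$ as in \eqref{eq:fill-in}, we set
\[
  \phi=\med(\theta,\theta^*,\sigma).
\]

\section{Proof of Theorem \ref{thm:approx}}\label{s:proof}

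\begin{theorem}\label{thm:phi}
  The function $\phi$ of Section~\ref{s:construction} agrees with $\pi$ on
  $\Lambda$, is continuous and piecewise linear with the two slopes $s^\pm$,
  and is an extreme function and a facet of $R_f(\R/\Z)$.  If $M$ is a
  positive integer with $\pi(\Lambda)\subseteq\frac1M\Z$, then the breakpoints
  of $\phi$ lie in $\frac1{4M(s^+-s^-)}\Z$.
\end{theorem}

\begin{proof}
  The sawtooth is $\Lambda$-periodic, and
  $|\sigma-\frac12|\le p\cdot\frac h2=\frac18<\frac16$.  It satisfies
  \eqref{eq:sigma}, because $\sigma-\frac12$ is odd and has slopes $s^\pm$.
  By Lemma~\ref{lem:extension}, $\phi$ is a minimal extension of $\pi$.

  By \eqref{eq:fill-in} and \eqref{eq:reflection}, on each bounded interval
  $\phi$ is obtained by taking minima and maxima of finitely many lines of
  slope $s^\pm$, each passing through a point $(u,\pi(u))$ with $u\in\Lambda$
  or through a point $(jh,\frac12)$.  So $\phi$ is continuous and piecewise
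  linear with these slopes, and both occur because $\phi$ is periodic.
  Theorem~\ref{thm:two-slope} shows that $\phi$ is extreme and a facet.

  If $\pi(\Lambda)\subseteq\frac1M\Z$, then $s^\pm/p\in\frac1M\Z$, so all these
  lines have intercepts in $\frac1{4M}\Z$.  At a breakpoint $x$ a line of
  slope $s^+$ meets one of slope $s^-$, whence $(s^+-s^-)x\in\frac1{4M}\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
  First, $f\in\frac1q\Z$.  Otherwise $\pi$ would be affine, and therefore
  constant, near its maximizer $f$.  It would then vanish near $0$ by
  symmetry, and everywhere by subadditivity.

  Let $m\ge1/\varepsilon$ be any integer and put $p=mq$.  The restriction of
  $\pi$ to $\Lambda=\frac1p\Z$ satisfies \eqref{eq:minimal}, so
  Theorem~\ref{thm:phi} gives a two-slope function $\phi$ with properties (ii)
  and~(iv).  As $\pi$ is linear on $[0,\frac1q]$ and on $[-\frac1q,0]$, the
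  slopes are $s^\pm=\pm q\,\pi(\pm\frac1q)$.

  Let $N$ be a common denominator of the values of $\pi$ on $\frac1q\Z$.  By
  linear interpolation we may take $M=mN$.  Then $4M(s^+-s^-)=Dmq$, where
  \[
    D=4N\bigl(\pi(\tfrac1q)+\pi(-\tfrac1q)\bigr)
  \]
  is a positive integer independent of $m$.  This proves (i).

  By subadditivity, $-\pi(-\frac1q)\le\pi(x+\frac1q)-\pi(x)\le\pi(\frac1q)$,
  so all slopes of $\pi$ lie in $[s^-,s^+]\subseteq[-q,q]$.  Hence $\phi-\pi$
  is $2q$-Lipschitz.  It vanishes on $\frac1{mq}\Z$, so
  $\|\phi-\pi\|_\infty\le2q\cdot\frac1{2mq}=\frac1m\le\varepsilon$, which
  is~(iii).
\end{proof}

\section{Example}\label{s:example}

Let $p=4$ and $f=\frac14$, and let $\pi$ take the values
$0,1,\frac14,\frac34$ at $0,\frac14,\frac12,\frac34$.  Then $s^+=4$, $s^-=-3$
and $M=4$, so the breakpoints of $\phi$ lie in $\frac1{112}\Z$:
\[
  \begin{array}{c|ccccccccc}
    112\,x      & 0 & 28 & 56 & 63 & 67 & 73 & 77 & 84 & 112\\ \hline
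    28\,\phi(x) & 0 & 28 & 7  & 14 & 11 & 17 & 14 & 21 & 0
  \end{array}
\]
On $[0,\frac12]$ and $[\frac34,1]$ we have $\phi=\theta=\theta^*$.  In
between, $\phi$ follows first $\theta$, then $\sigma$, then $\theta^*$; see
Figure~\ref{fig:example}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=0.095cm,y=0.13cm]
    \draw[->] (0,0)--(117,0);
    \draw[->] (0,0)--(0,31);
    \foreach \j in {0,14,...,98}
      \draw[gray] (\j,14)--++(3,3)--++(8,-6)--++(3,3);
    \draw[dashed] (56,7)--(76,27)--(84,21);
    \draw[dashed] (56,7)--(64,1)--(84,21);
    \draw[very thick] (0,0)--(28,28)--(56,7)--(63,14)--(67,11)--(73,17)
      --(77,14)--(84,21)--(112,0);
    \node[above] at (28,28) {$\phi$};
    \node[above] at (76,27) {$\theta$};
    \node[right] at (68,4) {$\theta^*$};
    \node[right] at (112,14) {$\sigma$};
    \node[left] at (0,14) {$\frac12$};
    \node[left] at (0,28) {$1$};
    \node[below] at (0,0) {$0$};
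    \node[below] at (28,0) {$\frac14$};
    \node[below] at (56,0) {$\frac12$};
    \node[below] at (84,0) {$\frac34$};
    \node[below] at (112,0) {$1$};
  \end{tikzpicture}
  \caption{The extreme function $\phi$ (bold) is the median of the fill-in
    $\theta$, its reflection $\theta^*$ (both dashed), and the sawtooth
    $\sigma$ (gray).}
  \label{fig:example}
\end{figure}

\section{Proofs of corollaries}\label{s:corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
  Write $G=\frac1p\Z/\Z$.  By Theorem~\ref{thm:gomory}, the given facet is the
  restriction of a facet $\pi$ of $R_f(G)$.  As a vertex of the rational
  polytope \eqref{eq:minimal}, $\pi$ is minimal and has rational values.
  Theorem~\ref{thm:phi} provides the required extension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
  Let $f\in\frac1q\Z$, put $p=i!\,q$, and let $\phi_i$ be the extension of
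  $\pi|_{\frac1p\Z}$ from Theorem~\ref{thm:phi}.  Its breakpoints are rational
  if $\pi(\Q)\subseteq\Q$, and each rational number lies in $\frac1p\Z$ for
  all large $i$.  If $\omega$ is the modulus of continuity of $\pi$, then
  $|s^\pm|\le p\,\omega(\frac1p)$.  Comparing both functions with their common
  value at the nearest grid point gives
  $\|\phi_i-\pi\|_\infty\le2\omega(\frac1p)\to0$.
\end{proof}

\appendix

\section{Several rows}\label{s:k-rows}

As in \cite{lb}, we fill in with the gauge of a simplex and replace
Theorem~\ref{thm:two-slope} by the following result.

\begin{theorem}[{Basu, Hildebrand, K\"oppe and Molinaro
    \cite[Theorem 1.7]{bhkm}}]\label{thm:k-slope}
  Let $\phi$ be a minimal function for $R_f(\R^k/\Z^k)$ that is piecewise
  linear on a locally finite polyhedral complex, with at most $k+1$ slopes
  (gradients).  If $\phi$ does not factor through a linear map
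  $\R^k\to\R^{k-1}$, then it is a facet, is extreme, and has exactly $k+1$
  slopes.
\end{theorem}

What remains to be found is a sawtooth.  For $x\in\R^k$ write
$x_0=-(x_1+\dots+x_k)$, and put
\[
  g_0(x)=\max_{0\le i\le k}x_i,\qquad \gamma(x)=\min_{z\in\Z^k}g_0(x+z).
\]
Note that $g_0(x)>0$ for $x\ne0$.  The next identity expresses the known
symmetry of the trivial lifting for the simplex
$\conv\{0,ke_1,\dots,ke_k\}$; compare \cite{bck}.  We include a proof.

\begin{lemma}\label{lem:gamma}
  Let $c=\frac k{k+1}$ and $b=(c,\dots,c)\in\R^k$.  Then
  $\gamma(x)+\gamma(b-x)=c$ for all $x$.  In particular, $0\le\gamma\le c$.
\end{lemma}

\begin{proof}
  We have $\gamma(x)\le t$ if and only if there are integers $z_0,\dots,z_k$
  with sum $0$ and $z_i\le t-x_i$, that is, if and only if
  $\sum_{i=0}^k\lfloor t-x_i\rfloor\ge0$.  Suppose that no $t-x_i$ is an
  integer.  Since $b_0=c-k$,
  \[
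    \sum_{i=0}^k\lfloor (c-t)-(b_i-x_i)\rfloor
    =k+\sum_{i=0}^k\lfloor x_i-t\rfloor
    =-1-\sum_{i=0}^k\lfloor t-x_i\rfloor .
  \]
  So $t\le c-\gamma(b-x)$ if and only if $t<\gamma(x)$.  This holds for a
  dense set of $t$, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k-rows}]
  By Theorem~\ref{thm:gomory} it suffices to extend a minimal function $\pi$
  for $R_f(G)$.  Write $G=\Lambda/\Z^k$, choose a positive integer $p$ with
  $p\Lambda\subseteq\Z^k$, and let $g=p\,g_0$.  On $\Lambda\setminus\{0\}$ the
  values of $g$ are positive integers, so $g\ge\pi$ on $\Lambda$.  Define
  \[
    \sigma(x)=\tfrac12+\tfrac13\Bigl(\gamma\bigl(3px+\tfrac b2\bigr)
      -\tfrac c2\Bigr).
  \]
  This function is $\Lambda$-periodic.  By Lemma~\ref{lem:gamma} it takes
  values in $[\frac13,\frac23]$ and satisfies the first condition in
  \eqref{eq:sigma}.  The second follows from
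  $\gamma(x+t)\le g_0(t)+\gamma(x)$.  By Lemma~\ref{lem:extension},
  $\phi=\med(\theta,\theta^*,\sigma)$ is a minimal extension of $\pi$.

  On each bounded set, $\phi$ is obtained by taking minima and maxima of
  finitely many affine functions $px_i+a$, where $0\le i\le k$ and $a$ lies in
  $C=(\pi(\Lambda)+\Z)\cup\frac16\Z$.  As $C$ is a finite union of cosets of
  $\Z$, the hyperplanes $p(x_i-x_j)=d$ with $i\ne j$ and $d\in C-C$ form a
  locally finite arrangement.  On each of its cells $\phi$ coincides with one
  of these affine functions, so it has at most $k+1$ slopes.

  Finally, $\phi(x)=0$ forces $\theta(x)=0$ by \eqref{eq:lower}, and hence
  $x\in\Lambda$.  Thus $\phi$ does not vanish on any line through the origin,
  so it cannot factor through a linear map to $\R^{k-1}$.
  Theorem~\ref{thm:k-slope} completes the proof.
\end{proof}

\end{document}
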